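\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\Sph}{{\mathbb S}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title{On P\'olya's theorem for tiling domains:\\ A second term at every energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We show that for every bounded open set which tiles $\R^d$, $d\ge2$, P\'olya's inequalities for the Dirichlet and Neumann eigenvalues hold with a second term of optimal order. The bounds are valid at every energy, their constant depends only on $d$, and neither regularity of the boundary nor periodicity of the tiling is assumed. This settles a problem left open by He, Jiang, Lin and Wang. The proof counts the eigenvalues of a Weyl matrix that describes the coupling of the tiles, and the results are applied to fractal and to perforated domains.
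\end{abstract}

\section{Introduction}

In 1954 P\'olya \cite{P54} conjectured that the leading term of Weyl's law separates the Dirichlet and the Neumann counting function of a bounded domain $\Omega\subset\R^d$. In its modern form the conjecture reads
\begin{equation}\label{polya}
N_D(\lambda)\le W(\lambda)\le N_N(\lambda),\qquad
W(\lambda):=\gamma_d|\Omega|\lambda^{d/2},\quad\lambda>0,
\end{equation}
where $\gamma_d=(2\pi)^{-d}|B|$ and $B$ is the unit ball. P\'olya \cite{P61} proved it for tiling domains, with a periodicity assumption in the Neumann case that was removed by Kellner \cite{K}, see also \cite{F20}. More recently the disk was treated in \cite{FLPS}, and Tang and Wang \cite{TW1,TW2} obtained \eqref{polya} for simply connected planar domains, with Lipschitz boundary in the Neumann case. For smooth domains with few periodic billiard trajectories both differences in \eqref{polya} are asymptotically proportional to $\lambda^{(d-1)/2}$, cf.\ \cite{I}. For sums and Riesz means of eigenvalues, inequalities with a correction term can be found, e.g., in \cite{FL,KVW,M}.

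Much less is known about a second term in \eqref{polya} itself, even for tiling domains. P\'olya's argument fills a large cube with copies of $\Omega$ and compares the decoupled copies with the cube. It shows that the walls between the copies move the spectrum in the right direction, but not by how much. Jiang and Lin \cite{JL} obtained a second term in the Dirichlet inequality for domains which tile a strip. He, Jiang, Lin and Wang \cite{HJLW} introduced the \emph{enhanced Neumann P\'olya inequality}
\begin{equation}\label{enp}
N_N(\lambda)\ge W(\lambda)+\max\bigl\{C_1(\Omega)\lambda^{(d-1)/2},C_2(\Omega)\bigr\},
\qquad\lambda>0,
\end{equation}
with positive constants $C_1(\Omega)$, $C_2(\Omega)$, together with a Dirichlet counterpart. Among other cases they verified it for strip-tiling domains and for periodic tiles which are smooth or polyhedral. They point out that \eqref{enp} remains open for general tiling domains.

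Our purpose is to solve this problem, with constants that are independent of the shape. We prove that for $d\ge2$ there is $c_d>0$ such that every bounded open set which tiles $\R^d$ satisfies
\begin{equation}\label{main}
\begin{split}
N_D(\lambda)&\le\bigl(W(\lambda)-c_dW(\lambda)^{1-1/d}\bigr)_+,\\
N_N(\lambda)&\ge W(\lambda)+c_d\max\bigl\{1,W(\lambda)^{1-1/d}\bigr\}
\end{split}
\end{equation}
for all $\lambda>0$, see Corollary~\ref{maincor}. The cube shows that the exponent $1-1/d$ cannot be increased. We also obtain a second term which is proportional to the volume of a boundary layer of width $\lambda^{-1/2}$, and which is therefore larger for rough boundaries, see Theorem~\ref{mainthm}. The constant $c_d$ comes from a compactness argument and is not explicit.

Let us describe the method for the Dirichlet problem and $\lambda=1$. We regard the large cube as a torus and choose $n$ well separated distributions $f_1,\dots,f_n$ which live on the walls between the tiles. The number of eigenvalues lost by decoupling the tiles is at least the number of negative eigenvalues of the Weyl matrix
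\begin{equation*}
M=\Bigl(\bigl((-\Delta-1)^{-1}f_k,f_j\bigr)\Bigr)_{j,k=1}^n .
\end{equation*}
We have to show that this number is a fixed fraction of $n$, although the entries of $M$ oscillate, are not uniformly summable, and depend on positions about which we know nothing.

To this end the resolvent is split according to the direction of propagation, in the spirit of Agmon and H\"ormander \cite{AH}. If the sources are ordered along one of these directions, the corresponding part of $M$ becomes the real part of a triangular dissipative matrix. Up to a small error, its eigenvalue distribution is then determined by the diagonal alone. This is a finite dimensional form of a classical principle in the theory of Volterra operators \cite{GK}. It follows that $M$ has many eigenvalues of either sign as soon as each source radiates more into a fixed half-space than into the opposite one. Such sources turn out to exist on every interface, however irregular, for both boundary conditions.

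The material is arranged in the following way. Section~\ref{count} fixes the notation and contains the counting lemma for triangular matrices. In Section~\ref{weyl} we decompose the Weyl matrix and estimate its counting functions. Asymmetric sources are constructed in Section~\ref{sources}. In Section~\ref{part} these results are combined for an arbitrary partition of $\R^d$, and in Section~\ref{tiles} we specialize to tilings and give two applications.

\section{Counting functions}\label{count}

\subsection{Dirichlet and Neumann Laplacians}

Throughout the paper $d\ge2$ and functions are complex valued. We write $B(x,r)$ for open balls, $B_r=B(0,r)$, $B=B_1$, and $\Sph=\partial B$ for the unit sphere with surface measure $d\omega$.

Let $\Omega\subset\R^d$ be nonempty, bounded and open. The Dirichlet and Neumann Laplacians are the selfadjoint operators in $L^2(\Omega)$ associated with the form $\int_\Omega|\nabla u|^2$ on $H^1_0(\Omega)$ and $H^1(\Omega)$, respectively. We denote by $N_D(\Omega,\lambda)$ the number of Dirichlet eigenvalues in $[0,\lambda]$, and by $N_N(\Omega,\lambda)$ the dimension of the Neumann spectral subspace for $[0,\lambda)$, which may be infinite. With these conventions at the endpoint our inequalities take their strongest form. The argument $\Omega$ is omitted when it is clear.

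\begin{defn}
A \emph{partition} of $\R^d$ is a countable family $\{\Omega_p\}$ of nonempty, pairwise disjoint, bounded open sets such that $\R^d\setminus\bigcup_p\Omega_p$ has measure zero. A set $\Omega$ is a \emph{tile} if there is a partition all of whose members are isometric to $\Omega$.
\end{defn}

\subsection{Real parts of triangular matrices}

For a Hermitian matrix $X$ and $s\ge0$ let $n_\pm(s;X)$ be the number of eigenvalues of $\pm X$ which are greater than $s$. We shall use Weyl's inequality
\begin{equation}\label{weylineq}
n_\pm(s_1+s_2;X_1+X_2)\le n_\pm(s_1;X_1)+n_\pm(s_2;X_2).
\end{equation}

Let $y_1,\dots,y_n\in\C^r$ and fix a total order on the indices. Put $\varepsilon_{jk}=1$ if $j$ comes after $k$, $\varepsilon_{jk}=-1$ if $j$ comes before $k$, and $\varepsilon_{jj}=0$. We call the Hermitian matrix
\begin{equation}\label{ordered}
A=\Bigl(\frac i2\,\varepsilon_{jk}\,(y_k,y_j)\Bigr)_{j,k=1}^n
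\end{equation}
an \emph{ordered Gram matrix} of $y_1,\dots,y_n$. The next lemma is a matrix analogue of Kre\u{\i}n's theorem on the real part of a dissipative Volterra operator, cf.\ \cite{GK}.

\begin{lem}\label{tri}
Let $A$ be an ordered Gram matrix of $y_1,\dots,y_n\in\C^r$. Then
\begin{equation*}
\Bigl|\,n_\pm(s;A)-\frac1\pi\sum_{j=1}^n\arctan\frac{\|y_j\|^2}{2s}\,\Bigr|\le\frac r2,\qquad s>0.
\end{equation*}
\end{lem}

\begin{proof}
We may assume that the order is the natural one. Since $n_\pm(\cdot\,;A)$ is right continuous, we may also assume that $X=s\mp A$ is invertible. Let $Y$ be the matrix with columns $y_j$, and let $\kappa_1,\dots,\kappa_r$ be the eigenvalues of the Hermitian matrix $\frac12YX^{-1}Y^*$. For $T(t)=X+\frac{it}2Y^*Y$ we have
\begin{equation*}
\det T(t)=\det X\prod_{l=1}^r(1+it\kappa_l)\ne0,\qquad0\le t\le1.
\end{equation*}
The imaginary part of $T(t)$ is nonnegative, so its eigenvalues are nonzero points of the closed upper half-plane. Hence the sum $\Theta(t)$ of their arguments, taken in $[0,\pi]$, is a continuous branch of $\arg\det T(t)$. As $\Theta(0)=\pi n_\pm(s;A)$, we find
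\begin{equation*}
\Theta(1)=\pi n_\pm(s;A)+\sum_{l=1}^r\arctan\kappa_l .
\end{equation*}
On the other hand $T(1)$ is triangular with diagonal entries $s+\frac i2\|y_j\|^2$, so that $\Theta(1)=\sum_j\arctan(\|y_j\|^2/2s)$.
\end{proof}

\section{Sources on a torus and their Weyl matrix}\label{weyl}

Elements of $H^{-1}(\R^d)$ are regarded as bounded linear functionals on $H^1(\R^d)$. If $f$ has compact support, it also acts on functions which are locally in $H^1$, and we set $\widehat f(\xi)=f(e^{-i\xi\cdot x})$.

\begin{defn}
A \emph{source at} $x_0\in\R^d$ is an element $f\in H^{-1}(\R^d)$ with $\|f\|\le1$ and $\supp f\subset\overline{B(x_0,1)}$. Its \emph{radiation measure} on $\Sph$ and its \emph{asymmetry} in the direction $e\in\Sph$ are
\begin{equation*}
d\sigma_f(\omega)=\tfrac12(2\pi)^{1-d}\,|\widehat f(\omega)|^2\,d\omega
\qquad\text{and}\qquad
\alpha_e(f)=\int_{\Sph}\sgn(e\cdot\omega)\,d\sigma_f(\omega).
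\end{equation*}
\end{defn}

Both quantities are unchanged when $f$ is translated. Inserting a cut-off function one sees that
\begin{equation}\label{symbol}
\bigl|\partial_\xi^\mu\bigl(e^{i\xi\cdot x_0}\widehat f(\xi)\bigr)\bigr|\le C_{d,\mu}(1+|\xi|)
\end{equation}
for all multi-indices $\mu$. In particular, the density of $\sigma_f$ is bounded in terms of $d$, and $\sigma_f(\Sph)\le K$ with a constant $K=K(d)$.

Let $L\ge8$ with $(L/2\pi)^2\notin\Z$. We identify the cube $Q=(-L/2,L/2)^d$, up to a null set, with the torus $\T=\R^d/L\Z^d$. The dual lattice $\Lambda=\frac{2\pi}L\Z^d$ does not meet $\Sph$, so $1$ is not an eigenvalue of the Laplacian on $\T$. Put
\begin{equation*}
q[u,v]=\int_Q\bigl(\nabla u\cdot\overline{\nabla v}-u\overline v\bigr)\,dx,\qquad q[u]=q[u,u].
\end{equation*}
If $f\in H^{-1}(\R^d)$ has compact support in $Q$, then
\begin{equation*}
Gf=L^{-d}\sum_{\xi\in\Lambda}\frac{\widehat f(\xi)}{|\xi|^2-1}\,e^{i\xi\cdot x}
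\end{equation*}
belongs to $H^1(\T)$ and satisfies
\begin{equation}\label{green}
q[Gf,v]=f(\overline v),\qquad v\in H^1(\T).
\end{equation}

We say that $f_1,\dots,f_n$ form an \emph{admissible system} if $f_j$ is a source at $x_j$, where $|x_j|\le L/4$ and $|x_j-x_k|\ge4$ for $j\ne k$. The \emph{Weyl matrix} $M$ of the system has the entries
\begin{equation}\label{M}
M_{jk}=q[Gf_k,Gf_j]=L^{-d}\sum_{\xi\in\Lambda}\frac{\widehat f_k(\xi)\overline{\widehat f_j(\xi)}}{|\xi|^2-1}.
\end{equation}
Thus $(Mh,h)=q[Gf_h]$ for $h\in\C^n$ and $f_h=\sum_jh_jf_j$.

Let $\mathcal V=\{\pm e_1,\dots,\pm e_d\}$ be the set of coordinate directions.

\begin{prop}\label{decomp}
Let $\{\phi_\nu\}_{\nu\in\mathcal V}$ be a smooth nonnegative partition of unity on $\Sph$ with $\supp\phi_\nu\subset\{\omega:\omega\cdot\nu>0\}$. There is a constant $C_0$, depending only on $d$ and this partition of unity, such that the Weyl matrix of every admissible system is a sum of Hermitian matrices
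\begin{equation*}
M=M_0+M_1+\sum_{\nu\in\mathcal V}A^\nu,\qquad\|M_0\|\le C_0,\quad\rank M_1\le2dL^{d-1}.
\end{equation*}
Here $A^\nu$ is an ordered Gram matrix of vectors $y^\nu_1,\dots,y^\nu_n$ in a space of dimension at most $L^{d-1}$, and
\begin{equation}\label{mass}
\Bigl|\,\|y_j^\nu\|^2-\int_{\Sph}\phi_\nu\,d\sigma_{f_j}\Bigr|\le\frac{C_0}L .
\end{equation}
\end{prop}

\begin{proof}
In this proof $C$ denotes constants which depend only on $d$ and $\{\phi_\nu\}$. We use two elementary facts. First, let $b$ range over a bounded subset of the Schwartz space on $\R^m$, where $m\in\{d-1,d\}$. The Poisson summation formula gives
\begin{equation}\label{poisson}
\Bigl|L^{-m}\sum_{\xi\in\frac{2\pi}L\Z^m}b(\xi)e^{i\xi\cdot z}\Bigr|\le C(1+|z|)^{-d-1},\qquad|z|\le L/2,
\end{equation}
and for $z=0$ the normalized sum differs from $(2\pi)^{-m}\int b$ by at most $C/L$. Second, since the points $x_j$ are separated, a matrix with entries bounded by $C(1+|x_j-x_k|)^{-d-1}$ has norm at most $C$ by the Schur test.

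\emph{Step 1: splitting of the symbol.} Fix an even nonnegative function $\kappa\in C_c^\infty((-1,1))$ with integral $1$. For $\nu\in\mathcal V$ let $\xi'$ be the component of $\xi$ orthogonal to $\nu$. If $|\xi'|<1$ we put
\begin{equation*}
\beta=\sqrt{1-|\xi'|^2},\qquad\omega=\xi'+\beta\nu,\qquad\tau=\xi\cdot\nu-\beta,\qquad
\rho_\nu(\xi')=\frac{\phi_\nu(\omega)}{2\beta}.
\end{equation*}
Then $\xi=\omega+\tau\nu$ and $|\xi|^2-1=\tau(\tau+2\beta)$, and $\rho_\nu$ is smooth with compact support in $\{|\xi'|<1\}$. Define
\begin{equation*}
g_\nu(\xi)=\rho_\nu(\xi')\,\frac{\widehat\kappa(\tau)}\tau ,
\end{equation*}
and $g_\nu(\xi)=0$ if $|\xi'|\ge1$. The product $(|\xi|^2-1)g_\nu=\rho_\nu\,\widehat\kappa(\tau)(\tau+2\beta)$ is a Schwartz function whose restriction to $\Sph$ is $\phi_\nu$. Since $\sum_\nu\phi_\nu=1$, it follows that
\begin{equation}\label{g0}
\frac1{|\xi|^2-1}=g_0(\xi)+\sum_{\nu\in\mathcal V}g_\nu(\xi),\qquad|g_0(\xi)|\le\frac C{1+|\xi|^2},\quad\xi\notin\Sph .
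\end{equation}
We insert \eqref{g0} into \eqref{M}. The balls $B(x_j,2)\subset Q$ are disjoint, and $|f_j(v)|\le C\|v\|_{H^1(B(x_j,2))}$. Hence $|f_h(v)|\le C\|h\|\,\|v\|_{H^1(\T)}$, that is,
\begin{equation*}
L^{-d}\sum_{\xi\in\Lambda}\frac{|\widehat f_h(\xi)|^2}{1+|\xi|^2}\le C\|h\|^2 .
\end{equation*}
So $g_0$ contributes a matrix of norm at most $C$.

\emph{Step 2: restriction to the sphere.} Fix $\nu$ and write
\begin{equation*}
\widehat f_k(\xi)\overline{\widehat f_j(\xi)}=a_{jk}(\xi)\,e^{i\xi\cdot(x_j-x_k)} .
\end{equation*}
By \eqref{symbol} the functions
\begin{equation*}
g_\nu(\xi)\bigl(a_{jk}(\xi)-a_{jk}(\omega)\bigr)
=\rho_\nu(\xi')\,\widehat\kappa(\tau)\int_0^1(\nu\cdot\nabla a_{jk})(\omega+\theta\tau\nu)\,d\theta
\end{equation*}
lie in a bounded subset of the Schwartz space. In view of \eqref{poisson}, replacing $a_{jk}(\xi)$ by $a_{jk}(\omega)$ changes the contribution of $g_\nu$ by a matrix of norm at most $C$.

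Let $\Lambda'=\{\xi'\in\Lambda:\xi'\perp\nu,\ |\xi'|<1\}$. This set has at most $L^{d-1}$ elements. We define $t_j=x_j\cdot\nu$ and vectors $y_j^\nu\in\ell^2(\Lambda')$ by
\begin{equation*}
y^\nu_j(\xi')=L^{(1-d)/2}\rho_\nu(\xi')^{1/2}\,\widehat f_j(\omega).
\end{equation*}
Since $d\omega=d\xi'/\beta$, the statement following \eqref{poisson} yields \eqref{mass}. After the above replacement, the contribution of $g_\nu$ has the entries
\begin{equation}\label{model}
\sum_{\xi'\in\Lambda'}y_k^\nu(\xi')\overline{y_j^\nu(\xi')}\,F_{\xi'}(t_j-t_k),\qquad
F_{\xi'}(t)=\frac1L\sum_{\tau\in\frac{2\pi}L\Z-\beta}\frac{\widehat\kappa(\tau)}\tau\,e^{i\tau t}.
\end{equation}
The value $\tau=0$ does not occur, because $\Lambda\cap\Sph=\emptyset$.

\emph{Step 3: ordering.} By Poisson summation $F_{\xi'}'(t)=i\kappa(t)$ for $|t|\le L/2$. Therefore
\begin{equation*}
F_{\xi'}(t)=F_{\xi'}(0)+i\int_0^t\kappa,\qquad F_{\xi'}(0)\in\R .
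\end{equation*}
The constants $F_{\xi'}(0)$ produce in \eqref{model} a Hermitian matrix of rank at most $L^{d-1}$, which we include in $M_1$. There remains the matrix with entries $i\,(y_k^\nu,y_j^\nu)\int_0^{t_j-t_k}\kappa$.

Order the indices so that $t_j$ is nondecreasing, and let $A^\nu$ be the corresponding ordered Gram matrix. The number $\int_0^{t_j-t_k}\kappa-\frac12\varepsilon_{jk}$ has modulus at most $1$ and vanishes if $|t_j-t_k|\ge1$. If $|t_j-t_k|<1$, then \eqref{poisson} with $m=d-1$ applies to
\begin{equation*}
(y_k^\nu,y_j^\nu)=L^{1-d}\sum_{\xi'\in\Lambda'}\rho_\nu(\xi')\,a_{jk}(\omega)\,e^{i\beta(t_j-t_k)}\,e^{i\xi'\cdot(x_j-x_k)}
\end{equation*}
and gives the bound $C(1+|x_j-x_k|)^{-d-1}$. Hence the remaining matrix differs from $A^\nu$ by a matrix of norm at most $C$. Collecting all bounded contributions in $M_0$ completes the proof.
\end{proof}

The following theorem is the central estimate of the paper. Apart from their separation, it makes no assumption on the positions of the sources.

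\begin{thm}\label{many}
For every $a>0$ there are $c>0$ and $L_0$, depending only on $a$ and $d$, with the following property. If $L\ge L_0$ and $f_1,\dots,f_n$ is an admissible system with $\alpha_{e_1}(f_j)\ge a$ for all $j$, then its Weyl matrix satisfies
\begin{equation*}
n_\pm(1;M)\ge cn-3dL^{d-1}.
\end{equation*}
\end{thm}

\begin{proof}
Choose $\epsilon>0$ with $(4dK+2)\epsilon\le a/8$ and $\epsilon^2\le a/4$. Then choose $\eta>0$ so small that the band $\{|\omega_1|<\eta\}$ has radiation measure at most $\epsilon^2$ for every source. Put $\mathcal V'=\mathcal V\setminus\{\pm e_1\}$. The open sets
\begin{equation*}
\{\omega_1>0\},\qquad\{\omega_1<0\},\qquad\{\omega\cdot\nu>0,\ |\omega_1|<\eta\},\quad\nu\in\mathcal V',
\end{equation*}
cover $\Sph$, and we apply Proposition~\ref{decomp} with a subordinate partition of unity. The function $\phi_{e_1}-\phi_{-e_1}-\sgn\omega_1$ vanishes outside the band and has modulus at most $1$ in it. Writing $y_j^\pm=y_j^{\pm e_1}$, we obtain from \eqref{mass} that for sufficiently large $L$
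\begin{equation}\label{masses}
\|y_j^+\|^2-\|y_j^-\|^2\ge\frac a2,\qquad\|y_j^+\|^2\le2K,\qquad
\sum_{\nu\in\mathcal V'}\|y_j^\nu\|^2\le2\epsilon^2 .
\end{equation}

Let $s=\max\{(1+C_0)/\epsilon,\,16K^2/a\}$ and $S=(1+2d\epsilon)s$. Then
\begin{equation*}
S\ge1+C_0+s+(2d-2)\epsilon s .
\end{equation*}
We solve the decomposition of $M$ for $A^{e_1}$ and use \eqref{weylineq} to get
\begin{equation*}
n_\pm(S;A^{e_1})\le n_\pm(1;M)+2dL^{d-1}+n_\mp(s;A^{-e_1})+\sum_{\nu\in\mathcal V'}n_\mp(\epsilon s;A^\nu).
\end{equation*}
Now apply Lemma~\ref{tri} to the $2d$ matrices $A^\nu$. With $x-x^2\le\arctan x\le x$ for $x\ge0$, and with \eqref{masses}, this gives
\begin{equation*}
\begin{split}
2\pi s\bigl(&n_\pm(1;M)+3dL^{d-1}\bigr)\\
&\ge\sum_{j=1}^n\Bigl((1-2d\epsilon)\|y_j^+\|^2-\frac{\|y_j^+\|^4}{2s}-\|y_j^-\|^2-\frac1\epsilon\sum_{\nu\in\mathcal V'}\|y_j^\nu\|^2\Bigr)\\
&\ge n\Bigl(\frac a2-4dK\epsilon-\frac{2K^2}s-2\epsilon\Bigr)\ge\frac{na}4 .
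\end{split}
\end{equation*}
Thus the assertion holds with $c=a/(8\pi s)$.
\end{proof}

\section{Asymmetric sources on interfaces}\label{sources}

A real source has an even radiation measure, so its asymmetry vanishes. In this section we show that multiplication by a suitable complex function always breaks this symmetry. We first recall a theorem which goes back to Funk \cite{Fu}.

\begin{lem}\label{funk}
Let $F$ be continuous on $\Sph$ and assume that $\int_{\Sph}\sgn(e\cdot\omega)F(\omega)\,d\omega=0$ for all $e\in\Sph$. Then $F$ is even.
\end{lem}

\begin{proof}
By the Funk--Hecke formula, the symmetric kernel $\sgn(e\cdot\omega)$ acts on the spherical harmonics of odd degree $l$ as a nonzero multiple of
\begin{equation*}
\int_0^1P_l(t)(1-t^2)^{(d-3)/2}\,dt=\frac{P_l'(0)}{l(l+d-2)} .
\end{equation*}
Here $P_l$ is the zonal polynomial of degree $l$, and the equality follows from its second order differential equation. As $P_l(0)=0$, the same equation shows that $P_l'(0)\ne0$. Hence $F$ is orthogonal to all odd spherical harmonics.
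\end{proof}

In the next lemma $m$ is either a scalar distribution, in which case we put $m_\omega=m$, or a vector $(m_1,\dots,m_d)$ of distributions, in which case we put $m_\omega=\omega\cdot m$. For $\psi\in C_c^\infty(\R^d)$ and $e\in\Sph$ let
\begin{equation*}
\Phi_{\psi,e}(m)=\int_{\Sph}\sgn(e\cdot\omega)\,\bigl|m_\omega(\psi e^{-i\omega\cdot x})\bigr|^2\,d\omega .
\end{equation*}

\begin{lem}\label{compact}
Let $b,C>0$, and let $\mathcal K$ be the set of all scalar (respectively, vector) distributions $m$ with $\supp m\subset\overline B$, $\|m\|_{H^{-1}}\le C$ and $|m(1)|\ge b$. Then there are $a>0$ and finitely many pairs $(\psi,e)$ such that each $m\in\mathcal K$ satisfies $\Phi_{\psi,e}(m)\ge a$ for one of these pairs.
\end{lem}

\begin{proof}
In the weak topology of $H^{-1}$ the set $\mathcal K$ is compact and metrizable, and each $\Phi_{\psi,e}$ is continuous on $\mathcal K$ by dominated convergence. Moreover $\Phi_{\psi,-e}=-\Phi_{\psi,e}$. It is therefore enough to show that no $m\in\mathcal K$ satisfies $\Phi_{\psi,e}(m)=0$ for all $\psi$ and $e$.

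Suppose that $m$ is such an element. By Lemma~\ref{funk},
\begin{equation*}
\bigl|m_\omega(\psi e^{-i\omega\cdot x})\bigr|=\bigl|m_\omega(\psi e^{i\omega\cdot x})\bigr|,\qquad\omega\in\Sph,\quad\psi\in C_c^\infty(\R^d).
\end{equation*}
For fixed $\omega$ these two linear functionals of $\psi$ have the same kernel, so they are proportional. This means that $(1-\zeta e^{2i\omega\cdot x})m_\omega=0$ for some $\zeta\in\C$. Consequently $\supp m_\omega$ is contained in finitely many hyperplanes orthogonal to $\omega$.

Choose $2d-1$ unit vectors $\omega$ such that any $d$ of them are linearly independent. If $d$ of the corresponding distributions $m_\omega$ vanish near a point, then so does $m$. Hence every point of $\supp m$ belongs to $\supp m_\omega$ for at least $d$ of these vectors, and $\supp m$ is a finite set. But $H^{-1}(\R^d)$ contains no nonzero distribution with finite support, because $\int|P(\xi)|^2(1+|\xi|^2)^{-1}d\xi=\infty$ for every polynomial $P\ne0$ when $d\ge2$. Thus $m=0$, which contradicts $|m(1)|\ge b$.
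\end{proof}

For a measurable set $E\subset B$, a function $z\in H^1_0(B)$ with $\|z\|_{H^1}\le1$ and an index $k\in\{1,\dots,d\}$ we define
\begin{equation}\label{fDN}
f^D(\varphi)=\int_E\partial_k(z\varphi)\,dx,\qquad
f^N(\varphi)=\int_E(\nabla z\cdot\nabla\varphi-z\varphi)\,dx .
\end{equation}
By the Cauchy--Schwarz inequality both functionals are sources at the origin.

\begin{prop}\label{local}
For $\delta\in(0,\frac13]$ there are $a>0$ and a finite set $\mathcal E\subset\Sph$, depending only on $d$ and $\delta$, such that the following holds for every measurable $E\subset B$ with $\delta\le|E|/|B|\le1-\delta$.
\begin{itemize}
\item[{\rm(i)}] There are $z$, $k$ and $e\in\mathcal E$ with $\alpha_e(f^D)\ge a$.
\item[{\rm(ii)}] There are $z$ and $e\in\mathcal E$ with $\alpha_e(f^N)\ge a$.
\end{itemize}
\end{prop}

\begin{proof}
By Bogovski\u{\i}'s theorem \cite{Bo}, every real $F\in L^2(B)$ with mean zero is the divergence of a real vector field in $H^1_0(B)^d$ of norm at most $C(d)\|F\|_{L^2}$. We apply this to $F=1_E-\theta$, where $\theta=|E|/|B|$. Since $\int_EF=\theta(1-\theta)|B|\ge\delta|B|/2$, there is an index $k$ such that the $k$-th component $w$ of the field satisfies
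\begin{equation*}
\int_E\partial_kw\,dx\ge b:=\frac{\delta|B|}{2d},\qquad\|w\|_{H^1}\le C:=C(d)|B|^{1/2}.
\end{equation*}
Put $m_l(\varphi)=\int_E\partial_l(w\varphi)\,dx$ for $l=1,\dots,d$. These distributions are supported in $\overline B$ and have norm at most $C$ in $H^{-1}$, and $m_k(1)\ge b$. So Lemma~\ref{compact} applies to the scalar $m_k$ and to the vector $m=(m_1,\dots,m_d)$, with constants that do not depend on $E$.

Only finitely many functions $\psi$ occur in that lemma. Hence there is $C_1=C_1(d,\delta)$ such that $z=\psi w/C_1$ has norm at most $1$ for each of them. For this $z$ and $\omega\in\Sph$ we have
\begin{equation*}
\widehat{f^D}(\omega)=C_1^{-1}\,m_k(\psi e^{-i\omega\cdot x})
\end{equation*}
and, because $|\omega|=1$,
\begin{equation*}
\widehat{f^N}(\omega)=-i\int_E\omega\cdot\nabla\bigl(ze^{-i\omega\cdot x}\bigr)\,dx
=-iC_1^{-1}\,(\omega\cdot m)(\psi e^{-i\omega\cdot x}).
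\end{equation*}
Both assertions now follow from Lemma~\ref{compact}.
\end{proof}

\section{Decoupling along a partition}\label{part}

Let $\{\Omega_p\}$ be a partition of $\R^d$. For $\delta\in(0,\frac13]$ we consider the set
\begin{equation*}
X_\delta=\bigl\{x\in\R^d:\ |\Omega_p\cap B(x,1)|<(1-\delta)|B|\ \text{ for all }p\bigr\}
\end{equation*}
of points near which no single cell dominates. The next theorem says that decoupling the cells changes the counting function at energy $1$ by at least a multiple of the volume of $X_\delta$. Its proof enlarges a trial space by functions which are orthogonal to it with respect to $q$, a device also used in Filonov's proof \cite{F05} of Friedlander's inequality.

\begin{thm}\label{partthm}
For $\delta\in(0,\frac13]$ there is $c=c(d,\delta)>0$ such that the following holds for every partition of $\R^d$.
\begin{itemize}
\item[{\rm(i)}] For all large $R$ there is an open cube $Q$ with centre $0$ and side $L\in[4R,5R]$ such that
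\begin{equation*}
\sum_{\Omega_p\subset Q}N_D(\Omega_p,1)\le\gamma_dL^d-c\,|X_\delta\cap B_R|+O(R^{d-1}).
\end{equation*}
\item[{\rm(ii)}] Let $\epsilon\in(0,1]$. For all large $R$ there is an open cube $Q$ with centre $0$ and side $L\in[4R,5R]$ such that
\begin{equation*}
\sum_{\Omega_p\cap Q\ne\emptyset}N_N(\Omega_p,1+\epsilon)\ge\gamma_dL^d+c\,|X_\delta\cap B_R|-O(R^{d-1}).
\end{equation*}
\end{itemize}
The constants in the remainders depend only on $d$ and $\epsilon$.
\end{thm}

\begin{proof}
We begin with the choice of the sources. For each $x\in X_\delta$ there is a union $U_x$ of cells which occupies a fraction in $[\delta,1-\delta]$ of $B(x,1)$. Indeed, if some cell occupies a fraction at least $\delta$, we take this cell. Otherwise we add cells until the fraction first reaches $\delta$, and it is then less than $2\delta\le1-\delta$. Apply Proposition~\ref{local} to $E=(U_x-x)\cap B$ and translate the result to $x$, using $f^D$ for assertion (i) and $f^N$ for assertion (ii). In this way each $x\in X_\delta$ receives a source whose asymmetry is at least $a$ in some direction $e(x)\in\mathcal E$.

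A maximal $4$-separated subset of $X_\delta\cap B_R$ has at least $|X_\delta\cap B_R|/|B_4|$ points. Among them we select $x_1,\dots,x_n$ with a common direction $e(x_j)$, so that
\begin{equation*}
n\ge\frac{|X_\delta\cap B_R|}{|B_4|\,\#\mathcal E}.
\end{equation*}
Rotate the coordinates so that this direction is $e_1$, choose $L\in[4R,5R]$ with $(L/2\pi)^2\notin\Z$, and let $Q=(-L/2,L/2)^d$. The selected sources $f_1,\dots,f_n$ form an admissible system, and Theorem~\ref{many} gives for large $R$
\begin{equation}\label{gain}
n_\pm(1;M)\ge c\,|X_\delta\cap B_R|-3dL^{d-1}.
\end{equation}

Let $\mathcal F\subset H^1(\T)$ be spanned by the functions $e^{i\xi\cdot x}$ with $\xi\in\Lambda$, $|\xi|<1$. Then
\begin{equation}\label{free}
\dim\mathcal F=\gamma_dL^d+O(L^{d-1}).
\end{equation}
The form $q$ is negative definite on $\mathcal F$, and no subspace of $H^1(\T)$ on which $q\le0$ has larger dimension.

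(i) Each $f_j$ vanishes on each space $H^1_0(\Omega_p)$. It suffices to check this for $\varphi\in C_c^\infty(\Omega_p)$. If $\Omega_p$ is disjoint from $U_{x_j}$, the first integral in \eqref{fDN} is trivially zero. If $\Omega_p\subset U_{x_j}$, it is the integral over $\R^d$ of a derivative of a compactly supported $H^1$-function, and again zero.

Let $\mathcal D\subset H^1(\T)$ be spanned by the Dirichlet eigenfunctions with eigenvalue at most $1$ of the cells $\Omega_p\subset Q$, extended by zero. Let $\mathcal H_-\subset\C^n$ be the spectral subspace of $M$ for $(-\infty,-1)$. For $u\in\mathcal D$ and $0\ne h\in\mathcal H_-$ we obtain from \eqref{green}
\begin{equation*}
q[u]\le0,\qquad q[Gf_h,u]=f_h(\overline u)=0,\qquad q[Gf_h]=(Mh,h)<0 .
\end{equation*}
Hence the functions $u+Gf_h$ form a space of dimension $\dim\mathcal D+n_-(1;M)$ on which $q\le0$. This dimension is at most $\dim\mathcal F$, and (i) follows from \eqref{gain} and \eqref{free}.

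(ii) We extend $q$ to $H^1(Q\cap\bigcup_p\Omega_p)$ by taking the gradient in each cell separately. Let $z_j\in H^1_0(B(x_j,1))$ be the function which defines $f_j$, and let $v_j=1_{U_{x_j}}z_j$. These functions belong to the extended form domain and have disjoint supports. By \eqref{fDN} they satisfy $q[v_j]\le1$ and $q[v_j,u]=f_j(\overline u)$ for $u\in H^1(\T)$. In view of \eqref{green}, the function
\begin{equation*}
u_h=\sum_{j=1}^nh_jv_j-Gf_h,\qquad h\in\C^n,
\end{equation*}
is orthogonal to $H^1(\T)$ with respect to $q$, and
\begin{equation*}
q[u_h]=\sum_{j=1}^n|h_j|^2q[v_j]-(Mh,h)\le\|h\|^2-(Mh,h).
\end{equation*}
Let $h$ run through the spectral subspace of $M$ for $(1,\infty)$. Together with $\mathcal F$ the functions $u_h$ span a space $\mathcal N$ on which $q$ is negative definite, and
\begin{equation}\label{dimN}
\dim\mathcal N=\dim\mathcal F+n_+(1;M).
\end{equation}

It remains to cut off these functions near $\partial Q$. Put $\ell=\pi/(2\sqrt\epsilon)$ and
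\begin{equation*}
\vartheta(x)=\frac\pi2\min\bigl\{1,\dist(x,\partial Q)/\ell\bigr\},\qquad\chi_1=\sin\vartheta,\quad\chi_2=\cos\vartheta,\qquad x\in Q.
\end{equation*}
Since $|\nabla\chi_1|^2+|\nabla\chi_2|^2\le\epsilon$, the IMS localization formula gives
\begin{equation}\label{ims}
\sum_{l=1}^2\bigl(\|\nabla(\chi_lu)\|^2-(1+\epsilon)\|\chi_lu\|^2\bigr)\le q[u]<0,\qquad0\ne u\in\mathcal N .
\end{equation}
For large $R$ we have $\chi_1=1$ and $\chi_2=0$ on the supports of all $v_j$. The function $\chi_1u$, extended by zero outside $Q$, belongs to $H^1(\Omega_p)$ for every $p$. Hence the term $l=1$ in \eqref{ims} becomes nonnegative after we impose $\sum_{\Omega_p\cap Q\ne\emptyset}N_N(\Omega_p,1+\epsilon)$ linear conditions on $u$. (If this sum is infinite, there is nothing to prove.)

The function $\chi_2u$ belongs to $H^1(Q)$ and vanishes at distance greater than $\ell$ from $\partial Q$. Divide $Q$ into congruent cubes with side between $\frac12$ and $1$. Their first positive Neumann eigenvalue is at least $\pi^2>1+\epsilon$. So the term $l=2$ is nonnegative if $\chi_2u$ has mean zero on each small cube that meets $\supp\chi_2$, which amounts to $O(\ell L^{d-1})$ linear conditions. By \eqref{ims} no nonzero $u\in\mathcal N$ satisfies all these conditions. Therefore
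\begin{equation*}
\dim\mathcal N\le\sum_{\Omega_p\cap Q\ne\emptyset}N_N(\Omega_p,1+\epsilon)+O(\ell L^{d-1}),
\end{equation*}
and (ii) follows from \eqref{gain}, \eqref{free} and \eqref{dimN}.
\end{proof}

\section{Tiling domains}\label{tiles}

\subsection{Two-term inequalities}

For a bounded open set $\Omega$ and $r>0$ we introduce the local density and the volume of the boundary layer,
\begin{equation*}
\theta_r(x)=\frac{|\Omega\cap B(x,r)|}{|B_r|},\qquad
V_\delta(r)=\bigl|\{x\in\R^d:\ \delta<\theta_r(x)<1-\delta\}\bigr| .
\end{equation*}
Since $B(x,r)\cap B(y,r)$ contains $B(x,r-|x-y|)$ when $|x-y|<r$, we have
\begin{equation}\label{lip}
|\theta_r(x)-\theta_r(y)|\le d\,|x-y|/r .
\end{equation}

\begin{thm}\label{mainthm}
Let $d\ge2$ and $\delta\in(0,\frac13]$. There are constants $c(d)>0$ and $c(d,\delta)>0$ such that for every tile $\Omega\subset\R^d$ and every $\lambda>0$ each of the two differences
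\begin{equation*}
W(\lambda)-N_D(\lambda)\qquad\text{and}\qquad N_N(\lambda)-W(\lambda)
\end{equation*}
is greater than or equal to
\begin{equation}\label{second}
\max\Bigl\{c(d,\delta)\,\lambda^{d/2}V_\delta(\lambda^{-1/2}),\ \ c(d)\min\bigl\{W(\lambda),W(\lambda)^{1-1/d}\bigr\}\Bigr\}.
\end{equation}
\end{thm}

\begin{proof}
Fix a partition into copies $\Omega_p$ of $\Omega$ and let
\begin{equation*}
\varrho_\delta=\liminf_{R\to\infty}\frac{|X_\delta\cap B_R|}{|B_R|}.
\end{equation*}
A cube of large side $L$ contains at least $(L-2\diam\Omega)^d/|\Omega|$ copies and meets at most $(L+2\diam\Omega)^d/|\Omega|$ copies. We multiply the inequalities of Theorem~\ref{partthm} by $|\Omega|/L^d$ and let $R\to\infty$. This gives, with a new constant $c=c(d,\delta)$ and for all $\epsilon\in(0,1]$,
\begin{equation}\label{limit}
N_D(1)\le W(1)-c\,|\Omega|\varrho_\delta,\qquad N_N(1+\epsilon)\ge W(1)+c\,|\Omega|\varrho_\delta .
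\end{equation}

Next we bound $\varrho_\delta$ from below. Let $\theta^p$ be the local density of $\Omega_p$ at radius $1$, so that $\sum_p\theta^p=1$. Each set $\{\delta<\theta^p<1-\delta\}$ has measure $V_\delta(1)$, lies within distance $1$ of $\Omega_p$, and is contained in $X_\delta$. A point belongs to at most $1/\delta$ of these sets. Counting the copies in a large ball we find
\begin{equation}\label{rho1}
|\Omega|\varrho_\delta\ge\delta\,V_\delta(1).
\end{equation}

Now let $\delta=\frac13$ and consider the compact set $Z=\{\theta_1\ge\frac23\}$. The complement of $X_{1/3}$ is the union of the sets $\{\theta^p\ge\frac23\}$, which are isometric to $Z$. Hence $\varrho_{1/3}\ge1-|Z|/|\Omega|$. If $|Z|\le|\Omega|/2$, this yields $|\Omega|\varrho_{1/3}\ge|\Omega|/2$. If $|Z|>|\Omega|/2$, we use that $\frac13<\theta_1<\frac23$ on $(Z+B_{1/(3d)})\setminus Z$ by \eqref{lip}. The Brunn--Minkowski inequality then gives
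\begin{equation*}
V_{1/3}(1)\ge|Z+B_{1/(3d)}|-|Z|\ge\tfrac13|B|^{1/d}|Z|^{1-1/d}.
\end{equation*}
Together with \eqref{rho1} we obtain in both cases
\begin{equation}\label{rho2}
|\Omega|\varrho_{1/3}\ge\min\Bigl\{\tfrac12|\Omega|,\ \tfrac19|B|^{1/d}\bigl(\tfrac12|\Omega|\bigr)^{1-1/d}\Bigr\}.
\end{equation}

Finally we apply \eqref{limit}--\eqref{rho2} to the tile $\lambda^{1/2}\Omega$. This proves the Dirichlet inequality. It also shows that $N_N(\lambda)-W(\lambda')$ is at least the value of \eqref{second} at $\lambda'$ whenever $\lambda/2\le\lambda'<\lambda$. Since $\theta_r(x)$ is continuous in $r$, the function $V_\delta$ is lower semicontinuous by Fatou's lemma. Letting $\lambda'\uparrow\lambda$ we obtain the Neumann inequality.
\end{proof}

We denote the Dirichlet eigenvalues by $\lambda_1\le\lambda_2\le\dots$ and the min-max values of the Neumann Laplacian by $0=\mu_0\le\mu_1\le\dots$. The latter are its eigenvalues if the spectrum is discrete.

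\begin{cor}\label{maincor}
For $d\ge2$ there is $c_d>0$ such that every tile $\Omega\subset\R^d$ satisfies \eqref{main} for all $\lambda>0$, and hence the enhanced Neumann P\'olya inequality \eqref{enp}. Moreover, for all $k\ge1$,
\begin{equation*}
\lambda_k\ge\Bigl(\frac{k+c_dk^{1-1/d}}{\gamma_d|\Omega|}\Bigr)^{2/d}
\qquad\text{and}\qquad
\mu_k\le\Bigl(\frac{k-c_dk^{1-1/d}}{\gamma_d|\Omega|}\Bigr)^{2/d}.
\end{equation*}
\end{cor}

\begin{proof}
Let $c=\frac12\min\{c(d),1\}$ and write $W=W(\lambda)$. If $W<1$, then $N_D(\lambda)=0$, and if $W\ge1$, the first inequality in \eqref{main} with constant $c$ is contained in Theorem~\ref{mainthm}. If $W\le\frac12$, then $N_N(\lambda)\ge1\ge W+\frac12$. If $W\ge\frac12$, then $\min\{W,W^{1-1/d}\}\ge\frac12\max\{1,W^{1-1/d}\}$. In both cases the second inequality in \eqref{main} holds with constant $c$.

For $\lambda=\lambda_k$ we have $k\le W-cW^{1-1/d}$. Thus $W\ge k$, and then $W\ge k+ck^{1-1/d}$. For $\lambda=\mu_k$ either $W\le k/2$, or
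\begin{equation*}
k\ge N_N(\mu_k)\ge W+cW^{1-1/d}\ge W+\tfrac c2\,k^{1-1/d}.
\end{equation*}
So all assertions hold with $c_d=c/2$.
\end{proof}

\begin{rem}
Counting lattice points shows that for a cube of side $\ell$
\begin{equation}\label{cube}
W(\lambda)-N_D(\lambda)\le C_d\bigl(\ell\sqrt\lambda\,\bigr)^{d-1},\qquad
N_N(\lambda)-W(\lambda)\le C_d\bigl(1+\ell\sqrt\lambda\,\bigr)^{d-1}.
\end{equation}
Hence the order of the second terms in \eqref{main} is optimal. The assumption $d\ge2$ is necessary, since for an interval both inequalities in \eqref{polya} become equalities at every positive eigenvalue. In our proof this is reflected in Lemma~\ref{compact}: a point mass belongs to $H^{-1}(\R)$, and no multiplier makes it asymmetric.
\end{rem}

\subsection{Fractal and perforated domains}

For a rough boundary the first term in \eqref{second} dominates. It determines the order of the Dirichlet remainder at all large energies, without any self-similarity assumption.

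\begin{cor}
Let $\Omega\subset\R^d$ be a tile and let $d-1<D<d$. Assume that there are $\delta\in(0,\frac14]$ and $C>0$ such that for all small $r$ one has $2\delta\le\theta_r\le1-2\delta$ on $\partial\Omega$ and
\begin{equation}\label{mink}
C^{-1}r^{d-D}\le\bigl|\{x\in\R^d:\dist(x,\partial\Omega)<r\}\bigr|\le Cr^{d-D}.
\end{equation}
Then there are $c_1,c_2>0$ such that for all sufficiently large $\lambda$
\begin{equation*}
c_1\lambda^{D/2}\le W(\lambda)-N_D(\lambda)\le c_2\lambda^{D/2}
\qquad\text{and}\qquad N_N(\lambda)-W(\lambda)\ge c_1\lambda^{D/2}.
\end{equation*}
\end{cor}

\begin{proof}
By \eqref{lip} we have $\delta<\theta_r(x)<1-\delta$ whenever $\dist(x,\partial\Omega)<\delta r/d$. Hence $V_\delta(r)\ge C^{-1}(\delta r/d)^{d-D}$, and Theorem~\ref{mainthm} gives both lower bounds. The upper bound is a theorem of Lapidus \cite{La}, according to which $N_D(\lambda)=W(\lambda)+O(\lambda^{D/2})$ for every bounded open set satisfying the right-hand inequality in \eqref{mink} with $d-1<D<d$.
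\end{proof}

Jiang and Lin \cite{JL} observed that a second term allows one to remove small cubes without destroying P\'olya's inequality. Their argument now applies to every tile, with a smallness condition that involves only its volume.

\begin{cor}
For $d\ge2$ there is $\epsilon_d>0$ with the following property. Let $\Omega\subset\R^d$ be a tile, and let $Q_1,\dots,Q_m\subset\Omega$ be disjoint open cubes whose sides satisfy $\sum_j\ell_j^{d-1}\le\epsilon_d|\Omega|^{1-1/d}$. Then $\Omega'=\Omega\setminus\bigcup_j\overline{Q_j}$ satisfies
\begin{equation*}
N_D(\Omega',\lambda)\le\gamma_d|\Omega'|\lambda^{d/2},\qquad\lambda>0 .
\end{equation*}
\end{cor}

\begin{proof}
Dirichlet bracketing gives $N_D(\Omega',\lambda)\le N_D(\Omega,\lambda)-\sum_jN_D(Q_j,\lambda)$, so we may assume that $N_D(\Omega,\lambda)>0$. Then \eqref{main} and \eqref{cube} yield
\begin{equation*}
N_D(\Omega',\lambda)\le\gamma_d|\Omega'|\lambda^{d/2}
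-\Bigl(c_d(\gamma_d|\Omega|)^{1-1/d}-C_d\sum_{j=1}^m\ell_j^{d-1}\Bigr)\lambda^{(d-1)/2},
\end{equation*}
and the bracket is nonnegative if $\epsilon_d\le c_d\gamma_d^{1-1/d}/C_d$.
\end{proof}

\end{document}
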